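\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Path Integrals on a Complete Manifold with Curvature of Arbitrary Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One way to define the path integral
$Z^{-1}\int f(\sigma)e^{-E(\sigma)/2}\mathcal D\sigma$ on a Riemannian
manifold is to integrate over piecewise geodesics against the volume of the
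$G^1$ metric, and then to refine the partition. Lim computed the limit for
equally spaced partitions on compact $d$-manifolds with sectional curvature in
$[0,3/(17d))$. We prove his formula for all compact manifolds and all
partitions, with the optimal $L^2$ rate of convergence of the densities. It
also holds on complete manifolds whose curvature grows no faster than a small
multiple of the squared distance, and the exponent two cannot be raised. The
same method removes the sign condition from Laetsch's theorem on the $L^2$
metric, and gives the limit for pinned paths on every compact manifold.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $d$,
without boundary, and fix $o\in M$. Feynman's rule for quantizing a free
particle on $M$ leads, in imaginary time, to the expression
\begin{equation}\label{e.formal}
\frac1Z\int_{H(M)}f(\sigma)e^{-\frac12E(\sigma)}\mathcal D\sigma,
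\qquad E(\sigma)=\int_0^1|\sigma'(s)|^2ds .
\end{equation}
Here $H(M)$ is the Hilbert manifold of finite energy paths starting at $o$.
One would like $\mathcal D\sigma$ to be the volume of one of the metrics
\[
G^1(X,X)=\int_0^1\Big|\frac{\nabla X}{ds}\Big|^2ds,\qquad
G^0(X,X)=\int_0^1|X(s)|^2ds .
\]
No such volume exists in infinite dimensions, so \eqref{e.formal} is read as a
limit of integrals over finite dimensional submanifolds.

\begin{defn}
For a partition $\cP=\{0=s_0<\dots<s_n=1\}$ put $J_i=(s_{i-1},s_i]$,
$\Delta_i=s_i-s_{i-1}$ and $|\cP|=\max_i\Delta_i$. Let $H_\cP(M)\subset H(M)$
consist of the paths which are geodesic on each $J_i$. The segments need not be
minimizing. Restrict $G^1$ and $G^0$ to $H_\cP(M)$ and set
\[
d\nu_\cP=(2\pi)^{-nd/2}e^{-E/2}\,d\Vol_{G^1},\qquad
d\nu^0_\cP=(Z^0_\cP)^{-1}e^{-E/2}\,d\Vol_{G^0},
\]
where $Z^0_\cP$ is the constant which gives total mass one when $M=\bR^d$.
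\end{defn}

Let $W(M)$ be the space of continuous paths $[0,1]\to M$ starting at $o$, with
the uniform topology. Wiener measure $\nu$ is the law of the diffusion
generated by half the Laplacian, restricted to the event that it survives to
time $1$. The heat kernel is $p_t$. Fix an orthonormal frame $u_0$ at $o$, and
let $\tilde u(s)\in O(M)$ be its stochastic parallel translate. We use
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and write $S$ for sectional
curvature, which is positive on spheres.

\begin{defn}
For a frame $u\in O(M)$ and $v\in\bR^d$ define symmetric $d\times d$ matrices
\[
a(u,v)=u^{-1}R(uv,u\,\cdot\,)uv,\qquad \Gamma(u)=\bE\big[a(u,N)^2\big],
\]
where $N$ is a standard normal vector in $\bR^d$. On $L^2([0,1],\bR^d)$ let
\begin{equation}\label{e.K}
(K_\sigma v)(s)=\int_0^1(s\wedge t)\,\Gamma(\tilde u(t))v(t)\,dt,
\end{equation}
and put
\[
\rho(\sigma)=e^{-\frac16\int_0^1\Scal(\sigma(s))ds}
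\sqrt{\det\big(I+\tfrac1{12}K_\sigma\big)} .
\]
Finally, let $r^*(\sigma)=\max_s\dist(o,\sigma(s))$, and let $\kappa(r)$ be the
maximum of $|S|$ over the closed ball of radius $r$ about $o$.
\end{defn}

By Wick's formula, $\Gamma$ is the tensor of \cite{Lim}. The operator
$K_\sigma$ is trace class and the determinant is at least $1$; see
Appendix~\ref{s.app}. Our main result is the following.

\begin{thm}\label{t.main}
There is a constant $\varepsilon_d>0$, depending only on $d$, with the
following property. Suppose that $M$ is compact or, more generally, that
\begin{equation}\label{e.growth}
\limsup_{r\to\infty}\kappa(r)/r^2<\varepsilon_d .
\end{equation}
Then $\nu(W(M))=1$, $\rho\in L^1(\nu)$, and for every bounded continuous
$f:W(M)\to\bR$,
\begin{equation}\label{e.main}
\lim_{|\cP|\to0}\int_{H_\cP(M)}f\,d\nu_\cP=\int_{W(M)}f\rho\,d\nu
\end{equation}
along arbitrary partitions. On every complete $M$, Equation \eqref{e.main}
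holds for those bounded continuous $f$ which vanish on $\{r^*\ge r\}$ for some
$r$. On the other hand, for each $d\ge2$ there is a complete $M$ with
$\kappa(r)=9(1+r^2)$ on which $\nu_\cP(H_\cP(M))\to\infty$.
\end{thm}

For compact $M$ we prove more: the density of $\nu_\cP$ converges in every
$L^p$, $p<\infty$, at the rate $|\cP|^{1/2}$ (Theorem~\ref{t.rate}). This rate
is optimal for $p\ge2$ (Proposition~\ref{p.sharp}). There are two companion
results.

\begin{thm}\label{t.L2}
Assume \eqref{e.growth}. For $\cP=\{i/n\}_{i=0}^n$ and bounded continuous $f$,
\[
\lim_{n\to\infty}\int_{H_\cP(M)}f\,d\nu^0_\cP
=\int_{W(M)}f(\sigma)\,
e^{-\frac{3+2\sqrt3}{60}\int_0^1\Scal(\sigma(s))ds}\,d\nu(\sigma).
\]
\end{thm}

For $y\in M$ let $H_{\cP,y}(M)$ be the set of $\sigma\in H_\cP(M)$ with
$\sigma(1)=y$ at which the end point map is a submersion. This is a manifold of
dimension $(n-1)d$. The submersion condition can fail only if every segment of
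$\sigma$ has conjugate end points. On $H_{\cP,y}(M)$ put
$d\nu_{\cP,y}=(2\pi)^{-nd/2}e^{-E/2}d\Vol_{G^1}$. Let $\nu_y$ be Wiener measure
pinned at $y$, with total mass $p_1(o,y)$.

\begin{thm}\label{t.pin}
Let $M$ be compact and $y\in M$. Define $K^0_\sigma$ by \eqref{e.K} with
$s\wedge t-st$ in place of $s\wedge t$. For bounded continuous $f$, along
arbitrary partitions,
\[
\lim_{|\cP|\to0}\int f\,d\nu_{\cP,y}
=\int f(\sigma)\,e^{-\frac16\int_0^1\Scal(\sigma(s))ds}
\sqrt{\det\big(I+\tfrac1{12}K^0_\sigma\big)}\;d\nu_y(\sigma).
\]
\end{thm}

\subsection{Known Results}

The scheme is due to Andersson and Driver \cite{AD}, who used Riemann sums in
place of $G^1$ and $G^0$. On compact manifolds they obtained the limits $\nu$
and $e^{-\frac16\int\Scal}\nu$ respectively. Wu \cite{Wu} considered the same
Riemann sum metrics on non-compact manifolds. For the metrics $G^1$ and $G^0$
themselves, the best results we know of are these.

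\begin{thm}[Lim \cite{Lim}]
Equation \eqref{e.main} holds along equally spaced partitions if $M$ is compact
and $0\le S<\frac3{17d}$.
\end{thm}

\begin{thm}[Laetsch \cite{La}]
The conclusion of Theorem~\ref{t.L2} holds if $S\le0$ and both $R$ and
$\nabla R$ are bounded.
\end{thm}

In \cite[Section 7]{Lim}, Lim asked whether his upper bound on $S$ can be
dropped, and whether his formula holds on all compact manifolds.
Theorem~\ref{t.main} answers both questions. He also proposed the $L^2$ metric
and pinned paths as further problems. Pinned paths have since been treated for
discretized metrics by Li \cite{Li}, on symmetric spaces of non-compact type,
and by Ludewig \cite{Lu2}, on compact manifolds.

We keep the plan of \cite{Lim}: compare $\nu_\cP$ with the Andersson--Driver
measure, show that the density is uniformly integrable, and find its limit. The
density $\rho$ is Lim's, and Lemma~\ref{l.second} is a form of his
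factorization. The constant in Theorem~\ref{t.L2} is Laetsch's. The main new
step is Proposition~\ref{p.bound}. Instead of bounding the determinant by a
trace, we add a terminal term to the metric and remove one segment at a time.
This bounds the density by a product of independent factors, even in the
presence of conjugate points.

\section{Finite Dimensional Approximations}

Cartan's development map $\phi$ sends $\omega\in H(\bR^d)$ to the path $\sigma$
with $\sigma'=u\omega'$, where $u$ is the parallel translate of $u_0$ along
$\sigma$. It is a diffeomorphism from the piecewise linear paths
$H_\cP(\bR^d)$ onto $H_\cP(M)$. Write
$\Delta_i\omega=\omega(s_i)-\omega(s_{i-1})$.

Let $b$ be the coordinate Brownian motion on $(W(\bR^d),\mu)$, and let
$\|\cdot\|_p$ be the norm of $L^p(\mu)$. Let $b_\cP$ be the piecewise linear
interpolation of $b$. Put $\phi_\cP=\phi\circ b_\cP$ and let $u_\cP$ be its
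parallel frame. The stochastic development $\tilde\phi$ of $b$ has law $\nu$,
and we again write $\tilde u$ for its frame.

\begin{thm}[{\cite[Proposition 4.4, Theorem 4.10, Corollary 4.13]{AD}}]
\label{t.AD}
The tangent space of $H_\cP(M)$ at $\phi(\omega)$ consists of the fields $uh$,
where $h$ is continuous, $h(0)=0$, and
\begin{equation}\label{e.jac}
h''(s)=\Delta_i^{-2}a(u(s),\Delta_i\omega)h(s)\quad\text{on each }J_i .
\end{equation}
If $G^1_\cP(uh,uh)=\sum_i\Delta_i|h'(s_{i-1}+)|^2$, then
$\nu_{G^1_\cP}:=(2\pi)^{-nd/2}e^{-E/2}\Vol_{G^1_\cP}$ is the law of $\phi_\cP$.
\end{thm}

\begin{defn}
Let $\rho_\cP=d\nu_\cP/d\nu_{G^1_\cP}$, $\tilde\rho_\cP=\rho_\cP\circ\phi_\cP$
and $\tilde\rho=\rho\circ\tilde\phi$. Thus
\begin{equation}\label{e.pull}
\int f\,d\nu_\cP=\bE\big[f(\phi_\cP)\tilde\rho_\cP\big].
\end{equation}
\end{defn}

\begin{rem}\label{r.local}
For each $r$ there is a compact manifold $M_r$ containing an isometric copy of
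the ball $B(o,r+1)$: double a larger smooth compact domain and extend the
metric. Ordinary and stochastic developments in $M$ and $M_r$ agree until they
leave this ball, and all our densities agree on $\{r^*\le r\}$. In particular
Theorem~\ref{t.AD} passes from compact to complete manifolds. This device is
also used in \cite{Wu}.
\end{rem}

\begin{notation}
For $\omega\in H_\cP(\bR^d)$ put
\[
\ell_i=|\Delta_i\omega|,\quad a_i=a(u(s_{i-1}),\Delta_i\omega),\quad
q_i=\Delta_i+\frac{\ell_i^4}{\Delta_i},\quad
\cE=\Big(\sum_iq_i\Big)\Big(\sum_iq_i^2\Big)^{1/2}.
\]
Constants $C$, and those implied by $O(\cdot)$, may change from line to line.
They never depend on $\cP$, $i$ or the path.
\end{notation}

Note that $\ell_i^2\le q_i$, $\sum q_i\ge1$ and $\sum q_i^{3/2}\le\cE$. For
$\omega=b_\cP$, Brownian scaling gives
\begin{equation}\label{e.q}
\|q_i\|_p\le C\Delta_i,\qquad \|\cE\|_p\le C|\cP|^{1/2}.
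\end{equation}
Also $\tr a(u,v)=-\Ric(uv,uv)$, and $\|a(u,v)\|\le\kappa|v|^2$ wherever
$|S|\le\kappa$.

\section{Uniform Integrability of $\{\tilde\rho_\cP\}$}

\subsection{A First Formula for $\rho_\cP$}

The vectors $z_i=\sqrt{\Delta_i}\,h'(s_{i-1}+)$ are orthonormal coordinates for
$G^1_\cP$. The restriction of $h$ to $[0,s_i]$ depends only on
$z_1,\dots,z_i$. Hence
\[
Q_i=\int_0^{s_i}|h'|^2ds\qquad\text{and}\qquad F_i=|h(s_i)|^2
\]
are quadratic forms on $(\bR^d)^i$, and $\rho_\cP^2=\det Q_n$.

\subsection{Estimates for Jacobi's Equation}

Suppose that $|S|\le\kappa$ along $\phi(\omega)$, and put
$c_i=\cosh(\sqrt\kappa\,\ell_i)$. Write the solution of \eqref{e.jac} as
\[
h(s_{i-1}+t)=C_i(t)h(s_{i-1})+S_i(t)h'(s_{i-1}+),\qquad 0\le t\le\Delta_i .
\]
The Picard series of $C_i$ and $S_i$ are majorized term by term by those of the
scalar equation $h''=\kappa\ell_i^2\Delta_i^{-2}h$. Therefore
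\begin{equation}\label{e.CS}
\|C_i-I\|,\ \ \|S_i'-I\|,\ \ \|t^{-1}S_i(t)-I\|\ \le\ c_i-1,\qquad
\|C_i'\|\le\frac{\kappa\ell_i^2c_i}{\Delta_i}.
\end{equation}

\begin{prop}\label{p.bound}
If $|S|\le\kappa$ along $\sigma=\phi(\omega)$, then
\[
\rho_\cP(\sigma)\le\prod_{i=1}^nw_i,\qquad w_i:=c_i^{2d}(1+\kappa q_i)^d .
\]
For $\omega=b_\cP$, any fixed $\kappa>0$ and any $p\ge1$, we have
$\bE w_i^p\le e^{C\kappa\Delta_i}$ with $C=C(d,p)$.
\end{prop}

\begin{proof}
Let $D_i=\det(Q_i+\kappa F_i)$ and $D_0=1$, so that $\rho_\cP^2\le D_n$. On the
subspace $z_1=\dots=z_{i-1}=0$ we have $h=S_iz_i/\sqrt{\Delta_i}$ on $J_i$, and
\eqref{e.CS} gives
\[
Q_i+\kappa F_i\le c_i^2(1+\kappa\Delta_i)|z_i|^2\le\lambda|z_i|^2,
\qquad\lambda:=c_i^2(1+\kappa q_i).
\]
On the subspace $z_i=0$ we have $h=C_ih(s_{i-1})$ on $J_i$, and so
\[
Q_i+\kappa F_i\le Q_{i-1}
+c_i^2\Big(\frac{\kappa^2\ell_i^4}{\Delta_i}+\kappa\Big)F_{i-1}
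\le Q_{i-1}+\lambda\kappa F_{i-1}.
\]
The form $F_{i-1}$ has rank at most $d$. The two parts of Lemma~\ref{l.matrix}
now give
\[
D_i\le\lambda^d\det(Q_{i-1}+\lambda\kappa F_{i-1})
\le\lambda^{2d}D_{i-1}=w_i^2D_{i-1},
\]
which proves the first assertion.

With $t=\kappa\Delta_i$, the variable $w_i$ has the law of
$\cosh^{2d}(\sqrt t\,|N|)(1+t+t|N|^4)^d$. Its $p$-th power is at most
$1+te^{C(1+|N|)}$ if $t\le1$, and at most $e^{C\sqrt t(1+|N|)}$ if $t\ge1$. In
both cases the expectation is at most $e^{Ct}$.
\end{proof}

Since the $w_i$ are independent, this already gives
$\bE\tilde\rho_\cP^{\,p}\le e^{C\kappa}$ when $|S|\le\kappa$ on all of $M$. For
unbounded curvature we also need to know how far $\phi_\cP$ travels.

\subsection{Proof of Uniform Integrability}

\begin{lem}\label{l.tail}
If $\lambda:=(r-1)/(20d)\ge1+\sqrt{\kappa(r)}$, then for every $\cP$,
\[
\mu\big(r^*(\phi_\cP)\ge r\big)\le e^{-(r-1)^2/(40d)} .
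\]
\end{lem}

\begin{proof}
Let $\varrho=\dist(o,\cdot)$ and $\psi=\sqrt{1+\varrho^2}$. On $B(o,r)$ the
Hessian comparison theorem \cite{Pe} gives
$\operatorname{Hess}\varrho\le(\sqrt{\kappa(r)}+1/\varrho)(g-d\varrho^2)$ away
from $o$, in the sense of support functions. Hence
$\operatorname{Hess}\psi\le\lambda g$ on the ball in the same sense. Choose
measurably a supergradient $\xi(x)$ of $\psi$ at each $x$. Since $\psi$ is
$1$-Lipschitz, $|\xi|\le1$. If $t\le1$ and the geodesic $\exp_x(sv)$ stays in
the ball for $0\le s<t$, the Hessian and Lipschitz bounds give
\[
\psi(\exp_xtv)-\psi(x)\le tY(x,v),\qquad
Y(x,v):=\langle\xi(x),v\rangle+\min\big(\tfrac\lambda2|v|^2,\,2|v|\big).
\]
Put $Y_i=Y(\phi_\cP(s_{i-1}),u_\cP(s_{i-1})\Delta_ib)$. Following $\phi_\cP$ up
to its first exit from the ball, we see that $r^*(\phi_\cP)\ge r$ implies
$\max_k\sum_{i\le k}Y_i\ge r-1$.

We have $|Y_i|\le3|\Delta_ib|$ and
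$\bE[Y_i\mid\mathcal F_{s_{i-1}}]\le\lambda d\Delta_i/2$, where
$(\mathcal F_s)$ is the Brownian filtration. Use
$e^y\le1+y+2(\cosh y-1)$ and $\bE\cosh(t|N|)\le e^{dt^2/2}$. The latter holds
because $\bE|N|^{2k}\le d^k(2k-1)!!$. We get
\[
\bE[e^{\lambda Y_i}\mid\mathcal F_{s_{i-1}}]
\le1+\tfrac12d\lambda^2\Delta_i+2\big(e^{9d\lambda^2\Delta_i/2}-1\big)
\le e^{10d\lambda^2\Delta_i}.
\]
The maximal inequality for positive supermartingales bounds the probability in
question by $e^{-\lambda(r-1)+10d\lambda^2}$, as claimed.
\end{proof}

\begin{thm}\label{t.ui}
For each $p\ge1$ there is $\varepsilon(d,p)\in(0,(20d)^{-2})$ such that
$\sup_\cP\bE\tilde\rho_\cP^{\,p}<\infty$ whenever
$\limsup\kappa(r)/r^2<\varepsilon(d,p)$.
\end{thm}

\begin{proof}
Suppose $\kappa(r)\le\varepsilon r^2$ for large $r$, with
$\varepsilon<(20d)^{-2}$. Then Lemma~\ref{l.tail} applies for all $r$ beyond
some integer $r_0$. For such $r$, Proposition~\ref{p.bound}, independence and
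the Cauchy--Schwarz inequality give
\[
\bE\big[\tilde\rho_\cP^{\,p};\ r\le r^*(\phi_\cP)<r+1\big]
\le\exp\Big(\tfrac12C(d,2p)\,\varepsilon(r+1)^2-\frac{(r-1)^2}{80d}\Big).
\]
This is summable in $r$ if $\varepsilon$ is small in terms of $d$ and $p$. The
contribution of $\{r^*<r_0\}$ is bounded by Proposition~\ref{p.bound}.
\end{proof}

\section{Second Formula for $\rho_\cP$}\label{s.second}

In this section and the next, $M$ is compact and $|S|\le\kappa$ with
$\kappa>0$. Fix $\delta\in(0,1]$, smaller than the injectivity radius, with
$\kappa\delta^2\le\frac12$. Call a path \emph{short} if $\ell_i\le\delta$ for
all $i$. Throughout this section the path is short.

By \eqref{e.CS}, $\|S_i(\Delta_i)/\Delta_i-I\|\le\frac12$. Put
$j_i=\det(S_i(\Delta_i)/\Delta_i)$, the Jacobian of the exponential map on the
$i$-th segment. Since $\nabla R$ is bounded,
\begin{equation}\label{e.freeze}
a(u(s),\Delta_i\omega)=a_i+O(\ell_i^3)\quad\text{on }J_i .
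\end{equation}
The Picard series then gives
$S_i(\Delta_i)/\Delta_i=I+\frac16a_i+O(\ell_i^3)$, whence
\begin{equation}\label{e.j}
\log j_i=\tfrac16\tr a_i+O(\ell_i^3).
\end{equation}

Let $H=H(\bR^d)$, with $\|k\|^2=\int_0^1|k'|^2ds$. Given $k\in H$, let $h$ be
the solution of \eqref{e.jac} which agrees with $k$ on $\cP$, and let $\bar h$
be the piecewise linear path which agrees with $k$ on $\cP$. Define a finite
rank operator
\[
L:H\to L^2([0,1],\bR^d),\qquad Lk=h'-\bar h' .
\]

\begin{lem}\label{l.second}
$\rho_\cP=\big(\prod_ij_i\big)\sqrt{\det(I+L^*L)}$.
\end{lem}

\begin{proof}
The vectors $y_i=(h(s_i)-h(s_{i-1}))/\sqrt{\Delta_i}$ are orthonormal
coordinates of $\bar h\in H_\cP(\bR^d)$. The map $z\mapsto y$ is block
triangular with diagonal blocks $S_i(\Delta_i)/\Delta_i$, so its determinant is
$\prod j_i$. Since $h'-\bar h'$ has mean zero on each $J_i$, we have
$Q_n=\|\bar h\|^2+\|L\bar h\|^2$. Finally, $L$ vanishes on the orthogonal
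complement of $H_\cP(\bR^d)$, which consists of the paths vanishing on $\cP$.
\end{proof}

\begin{defn}
For a finite measure $m$ on $(0,1]$ with values in the symmetric $d\times d$
matrices, define a self-adjoint operator $U_m$ on $H$, and a norm, by
\[
\langle U_mk,k\rangle=\int\langle m(ds)k(s),k(s)\rangle,\qquad
\|m\|_*=\sup_t\|m((0,t])\| .
\]
Let $\Pi$ be either the identity of $H$ or the orthogonal projection onto
$\{k:k(1)=0\}$. For a trace class $U\ge0$ put
$D_\Pi(U)=\log\det(I+\Pi U\Pi)$. We will use the measures
\[
m_\cP=\frac1{12}\sum_i\frac{a_i^2}{\Delta_i}\,\delta_{s_i},\qquad
m_\infty(ds)=\frac1{12}\Gamma(\tilde u(s))\,ds .
\]
\end{defn}

\begin{prop}\label{p.key}
For either choice of $\Pi$, $\ |D_\Pi(L^*L)-D_\Pi(U_{m_\cP})|\le C\cE$.
\end{prop}

\begin{proof}
Let $\bar s_i$ be the midpoint of $J_i$, and put
$(L_0k)(s)=(s-\bar s_i)\Delta_i^{-2}a_ik(s_i)$ on $J_i$. Since
$\int_{J_i}(s-\bar s_i)^2ds=\Delta_i^3/12$, we have $L_0^*L_0=U_{m_\cP}$. In
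particular $\|L_0\|_{HS}^2\le C\sum q_i$.

Let $\|k\|\le1$, so that $|\bar h|\le1$. The function $h-\bar h$ vanishes at
the ends of $J_i$, so \eqref{e.jac} gives
$\sup_{J_i}|h-\bar h|\le\frac18\kappa\ell_i^2\sup_{J_i}|h|$. Hence
$|h-\bar h|\le C\ell_i^2$ on $J_i$, and
\[
|h(s)-k(s_i)|\le C\ell_i^2+\sqrt{\Delta_i}\le C\sqrt{q_i}.
\]
On $J_i$ the function $Lk-L_0k$ has mean zero. By \eqref{e.freeze}, its
derivative is
\[
\Delta_i^{-2}\big(a(u(s),\Delta_i\omega)h(s)-a_ik(s_i)\big)
=O\big(\Delta_i^{-2}\ell_i^2\sqrt{q_i}\big).
\]
Therefore $\int_{J_i}|Lk-L_0k|^2\le C\ell_i^4q_i/\Delta_i\le Cq_i^2$. The
operator $1_{J_i}(L-L_0)$ has rank at most $2d$, so
$\|L-L_0\|_{HS}^2\le C\sum q_i^2$. In trace norm, then,
\[
\|L^*L-L_0^*L_0\|_{\rm tr}
\le\|L-L_0\|_{HS}\big(2\|L_0\|_{HS}+\|L-L_0\|_{HS}\big)\le C\cE .
\]
Now apply Lemma~\ref{l.det}(1).
\end{proof}

\section{Convergence of $\{\tilde\rho_\cP\}$ on a Compact Manifold}

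Fix $p\ge2$. For martingale differences $\xi_i$, the inequalities of Burkholder
and Minkowski give
\begin{equation}\label{e.burk}
\Big\|\max_k\Big|\sum_{i\le k}\xi_i\Big|\Big\|_p^2\le C\sum_i\|\xi_i\|_p^2 .
\end{equation}
Embed $O(M)$ in a Euclidean space. The next lemma is a standard estimate of
Wong--Zakai type. We include the proof to obtain the exponent $\frac12$ for all
partitions.

\begin{lem}\label{l.wz}
$\|\max_i|u_\cP(s_i)-\tilde u(s_i)|\|_p\le C|\cP|^{1/2}$. Moreover
$\phi_\cP\to\tilde\phi$ uniformly, in $\mu$-measure.
\end{lem}

\begin{proof}
Extend the standard horizontal vector fields $B_1,\dots,B_d$ to smooth
compactly supported fields, and put
$B_0=\frac12\sum_\alpha(DB_\alpha)B_\alpha$. Both $x_i=u_\cP(s_i)$ and
$x_i=\tilde u(s_i)$ satisfy a recursion
\[
x_i-x_{i-1}=\sum_\alpha B_\alpha(x_{i-1})\Delta_ib^\alpha
+B_0(x_{i-1})\Delta_i+\xi_i+\eta_i,
\]
where the $\xi_i$ are martingale differences, $\|\xi_i\|_p\le C\Delta_i$ and
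$\|\eta_i\|_p\le C\Delta_i^{3/2}$. For $u_\cP$ this is Taylor's formula, with
$\xi_i$ the centered quadratic term. For $\tilde u$ it follows by freezing the
coefficients of the It\^o equation at $s_{i-1}$.

Let $e_k=\|\max_{i\le k}|u_\cP(s_i)-\tilde u(s_i)|\|_p$. Subtracting the
recursions and using \eqref{e.burk}, we find
$e_k^2\le C|\cP|+C\sum_{i\le k}e_{i-1}^2\Delta_i$. Gronwall's lemma proves the
first claim. The second follows because $\tilde\phi$ is continuous and
$\max_i|\Delta_ib|\to0$.
\end{proof}

\begin{lem}\label{l.lln}
Let $\omega=b_\cP$. The random variables
\begin{equation}\label{e.sums}
\max_k\Big|\sum_{i\le k}\tr a_i+\int_0^{s_k}\Scal(\tilde\phi)\,ds\Big|,
\qquad
\max_k\Big\|\sum_{i\le k}\frac{a_i^2}{\Delta_i}
-\int_0^{s_k}\Gamma(\tilde u)\,ds\Big\|
\end{equation}
have $L^p$ norm at most $C|\cP|^{1/2}$. The same is true with
$\tilde a_i:=a(\tilde u(s_{i-1}),\Delta_ib)$ in place of $a_i$.
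\end{lem}

\begin{proof}
The variables $\tr\tilde a_i+\Delta_i\Scal(\tilde\phi(s_{i-1}))$ and
$\tilde a_i^2/\Delta_i-\Delta_i\Gamma(\tilde u(s_{i-1}))$ are martingale
differences with $L^p$ norm $O(\Delta_i)$. By \eqref{e.burk}, their maximal
partial sums are $O(|\cP|^{1/2})$ in $L^p$. Replacing the Riemann sums by
integrals costs $O(|\cP|^{1/2})$, because
$\|\tilde u(s)-\tilde u(t)\|_p\le C|s-t|^{1/2}$. This proves the claim for
$\tilde a_i$. For $a_i$, use Lemma~\ref{l.wz}, Equation \eqref{e.q} and
\[
\|a_i-\tilde a_i\|+\|a_i^2-\tilde a_i^2\|/\Delta_i
\le Cq_i\,|u_\cP(s_{i-1})-\tilde u(s_{i-1})| . \qedhere
\]
\end{proof}

\begin{thm}\label{t.rate}
If $M$ is compact and $p<\infty$, then
$\|\tilde\rho_\cP-\tilde\rho\|_p\le C|\cP|^{1/2}$ for all $\cP$.
\end{thm}

\begin{proof}
By Lemma~\ref{l.det}(3),
$\log\tilde\rho=-\frac16\int_0^1\Scal(\tilde\phi)ds+\frac12D_I(U_{m_\infty})$.
Put $X=\min(1,|\log\tilde\rho_\cP-\log\tilde\rho|)$. On short paths,
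Lemma~\ref{l.second}, Equation \eqref{e.j}, Proposition~\ref{p.key} and
Lemma~\ref{l.det}(2) give
\[
X\le C\cE+\Big|\sum_i\tr a_i+\int_0^1\Scal(\tilde\phi)\,ds\Big|
+C\Big(\sum_iq_i\Big)\|m_\cP-m_\infty\|_* .
\]
On the remaining paths $\cE\ge\delta^2$, so this bound holds there too. By
\eqref{e.q} and Lemma~\ref{l.lln}, $\|X\|_{2p}\le C|\cP|^{1/2}$. Finally
$|\tilde\rho_\cP-\tilde\rho|\le(\tilde\rho_\cP+\tilde\rho)X$. Here $\tilde\rho$
is bounded, and $\|\tilde\rho_\cP\|_{2p}\le C$ by Proposition~\ref{p.bound}.
\end{proof}

\begin{prop}\label{p.sharp}
On a compact surface with $S=-1$, and for $\cP=\{i/n\}_{i=0}^n$,
\[
\liminf_{n\to\infty}\sqrt n\,\|\tilde\rho_\cP-\tilde\rho\|_2\ge\tfrac13 .
\]
\end{prop}

\begin{proof}
Here $\tilde\rho$ is constant. There are no conjugate points, so
Lemma~\ref{l.second} holds for all paths, with $j_i=\sinh\ell_i/\ell_i$. The
coefficient $A$ in \eqref{e.jac} is non-negative, and it becomes $\lambda^2A$
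when $\omega$ is replaced by $\lambda\omega$. For given values on $\cP$, the
solution $h$ minimizes $\int|h'|^2+\lambda^2\int\langle Ah,h\rangle$. Comparing
the minimizers for two values of $\lambda>0$ shows that $\int|h'|^2$ is
non-decreasing in $\lambda$. So is $\det(I+L^*L)$. Since $\rho_\cP\ge1$, the
function $F(\lambda)=\bE\rho_\cP(\phi(\lambda b_\cP))$ satisfies
\[
F'(1)\ge\bE\sum_i(\ell_i\coth\ell_i-1)\longrightarrow\tfrac23 .
\]
Differentiating the Gaussian density instead, as Proposition~\ref{p.bound}
permits, gives $F'(1)=\bE[\tilde\rho_\cP\chi]$ with $\chi=n\sum\ell_i^2-2n$.
As $\bE\chi=0$ and $\bE\chi^2=4n$, we conclude that
$F'(1)\le2\sqrt n\,\|\tilde\rho_\cP-\tilde\rho\|_2$.
\end{proof}

\section{$L^1$ Convergence of $\{\tilde\rho_\cP\}$ on a Complete Manifold}
\label{s.L1}

\begin{proof}[Proof of Theorem~\ref{t.main}]
For compact $M$, Equation \eqref{e.main} follows from \eqref{e.pull},
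Lemma~\ref{l.wz} and Theorem~\ref{t.rate}. If $M$ is complete and $f$ vanishes
on $\{r^*\ge r\}$, apply this case to the manifold $M_r$ of
Remark~\ref{r.local}.

Now assume \eqref{e.growth}, with $\varepsilon_d\le\varepsilon(d,2)$. By
Lemma~\ref{l.wz} on $M_r$ and Lemma~\ref{l.tail}, for large $r$ the probability
that $\tilde\phi$ leaves the closed ball of radius $r$ is at most
$e^{-(r-1)^2/(40d)}$. So there is no explosion. On the event
$\{r^*(\tilde\phi)<r\}$, the compact case applied to $M_r$ shows that
$\phi_\cP\to\tilde\phi$ and $\tilde\rho_\cP\to\tilde\rho$ in measure. Letting
$r\to\infty$ gives convergence in measure on the whole space. By
Theorem~\ref{t.ui}, $\{\tilde\rho_\cP\}$ is bounded in $L^2$. Hence
$\tilde\rho_\cP\to\tilde\rho$ in $L^1$, and \eqref{e.main} follows from
\eqref{e.pull}.

For the last assertion, give $\bR^2$ the smooth complete metric
$dr^2+r^2e^{3r^2}d\theta^2$, whose curvature is $-9(1+r^2)$. Let $M$ be its
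product with $\bR^{d-2}$ and let $o$ be the origin. The coordinate $r(s)$ of
Brownian motion has generator
$\frac12\partial_r^2+\frac12(r^{-1}+3r)\partial_r$. It therefore has the law of
$|Z(s)|$, where $Z$ is the planar process with $dZ=db+\frac32Z\,ds$ and
$Z(0)=0$. In particular there is no explosion. The centered Gaussian variable
$X=\int_0^1Z^1(s)ds$ has variance at least $\frac13$, so
\[
\int\rho\,d\nu\ge\bE e^{3\int_0^1|Z|^2ds}\ge\bE e^{3X^2}=\infty .
\]
Apply \eqref{e.main} to $f_k=\min(1,(k-r^*)_+)$ and let $k\to\infty$. This
gives $\nu_\cP(H_\cP(M))\to\infty$.
\end{proof}

\begin{rem}
If $\kappa(r)=o(r^2)$, then Theorem~\ref{t.ui} applies for every $p$, and
$\tilde\rho_\cP\to\tilde\rho$ in every $L^p$ with $p<\infty$.
\end{rem}

\section{The $L^2$ Metric}

In this section $\Delta_i=1/n$. We use the coordinates $z_i=h'(s_{i-1}+)/n$ and
the forms $Q_i^0=n\int_0^{s_i}|h|^2ds$ and $F_i=|h(s_i)|^2$. A bar marks the
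same forms for $M=\bR^d$. By the choice of $Z^0_\cP$,
\[
\rho^0_\cP:=d\nu^0_\cP/d\nu_{G^1_\cP}=\big(\det Q_n^0/\det\bar Q_n^0\big)^{1/2}.
\]
Put $\alpha=1/\sqrt{12}$, $\beta=\frac13+\alpha$ and $\vartheta=2-\sqrt3$.

\begin{prop}\label{p.L2bound}
If $|S|\le\kappa$ along the path, then $\rho^0_\cP\le C\prod_ic_i^C$ with
$C=C(d)$.
\end{prop}

\begin{proof}
Let $x=h(s_{i-1})$. The constants are chosen so that
\begin{equation}\label{e.square}
\int_0^1|x+tz_i|^2dt+\alpha|x+z_i|^2
=\alpha|x|^2+\beta|z_i+(1+\vartheta)x|^2 .
\end{equation}
This form is positive definite in $(x,z_i)$. By \eqref{e.CS},
$|h(s_{i-1}+t/n)-x-tz_i|\le(c_i-1)(|x|+|z_i|)$ for $0\le t\le1$. The triangle
inequality therefore gives
\[
Q_i^0+\alpha F_i\le Q_{i-1}^0+\lambda\alpha F_{i-1}
+\lambda\beta|z_i+(1+\vartheta)x|^2,
\]
with $\lambda=(1+C(c_i-1))^2\le c_i^{2C}$. The substitution
$z_i\mapsto z_i+(1+\vartheta)x$ has determinant one. By
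Lemma~\ref{l.matrix}(2),
\[
\det(Q_i^0+\alpha F_i)\le\lambda^{2d}\beta^d\det(Q_{i-1}^0+\alpha F_{i-1}).
\]
Thus $\det Q_n^0\le\beta^{nd}\prod c_i^C$. In the flat case \eqref{e.square}
gives $\det(\bar Q_n^0+\alpha\bar F_n)=\beta^{nd}$. Also
$\bar F_n\le4\bar Q_n^0$, since $\int_0^1|x+tz|^2dt\ge\frac14|x+z|^2$. As
$\bar F_n$ has rank $d$, we get $\beta^{nd}\le(1+4\alpha)^d\det\bar Q_n^0$.
\end{proof}

\begin{prop}\label{p.L2exp}
If $M$ is compact and $\delta$ is small enough, then on short paths
\[
\log\rho^0_\cP=\frac{3+2\sqrt3}{60}\sum_i\tr a_i+O(\cE).
\]
\end{prop}

\begin{proof}
Pass to the coordinates $x_i=h(s_i)$, $1\le i\le n$. The Jacobian is
$\prod j_i$, and it is $1$ in the flat case. The flat form becomes
\[
\mathcal M=\tfrac13\sum_i\big(|x_{i-1}|^2+\langle x_{i-1},x_i\rangle+|x_i|^2\big)
\ge\tfrac16\sum_i|x_i|^2,\qquad x_0=0 .
\]
By \eqref{e.jac} and \eqref{e.freeze}, up to an error
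$O(\ell_i^3)(|x_{i-1}|+|x_i|)$,
\[
h(s_{i-1}+t/n)=(1-t)x_{i-1}+tx_i
+\tfrac16a_i\big[((1-t)^3-(1-t))x_{i-1}+(t^3-t)x_i\big].
\]
Squaring and integrating gives $Q_n^0=\mathcal M+\mathcal N$, where
$\mathcal N=\sum\mathcal N_i$ and
\begin{align*}
\mathcal N_i={}&-\tfrac2{45}\big(\langle a_ix_{i-1},x_{i-1}\rangle
+\langle a_ix_i,x_i\rangle\big)-\tfrac7{90}\langle a_ix_{i-1},x_i\rangle\\
&+O(\ell_i^3)(|x_{i-1}|^2+|x_i|^2).
\end{align*}
For small $\delta$ we have $\|\mathcal N\|\le\frac1{12}$. Also
$\|\mathcal N\|_{HS}^2\le C\sum\ell_i^4\le C\cE$. Hence
\begin{equation}\label{e.L2log}
\log\rho^0_\cP=\sum_i\log j_i+\tfrac12\tr(\mathcal M^{-1}\mathcal N)+O(\cE).
\end{equation}

The matrix $\mathcal M$ has scalar blocks, with interior rows
$(\frac16,\frac23,\frac16)$. Since $1-4\vartheta+\vartheta^2=0$ and
$\sqrt3(2-\vartheta)=3$, it maps the vector
$(\sqrt3(-\vartheta)^{|i-k|})_{i}$ to the $k$-th unit vector, except for errors
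$O(\vartheta^k)$ and $O(\vartheta^{n-k})$ in the first and last rows. As
$\|\mathcal M^{-1}\|\le6$,
\[
(\mathcal M^{-1})_{ik}=\sqrt3(-\vartheta)^{|i-k|}I+O(\vartheta^k+\vartheta^{n-k}).
\]
It follows that
\[
\tr(\mathcal M^{-1}\mathcal N_i)
=\Big(-\frac{4\sqrt3}{45}+\frac{7\sqrt3\,\vartheta}{90}\Big)\tr a_i
+O\big(\ell_i^3+\ell_i^2(\vartheta^i+\vartheta^{n-i})\big).
\]
The errors sum to $O(\cE)$, and the coefficient equals $(2\sqrt3-7)/30$. Insert
this and \eqref{e.j} into \eqref{e.L2log}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.L2}]
For compact $M$, Proposition~\ref{p.L2exp}, Equation \eqref{e.q} and
Lemma~\ref{l.lln} show that $\rho^0_\cP\circ\phi_\cP$ converges in measure to
the stated density evaluated at $\tilde\phi$. The localization of
Section~\ref{s.L1} extends this to manifolds satisfying \eqref{e.growth}. By
Proposition~\ref{p.L2bound}, $\rho^0_\cP\le C\prod w_i^C$ with $C=C(d)$. After
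decreasing $\varepsilon_d$, the proof of Theorem~\ref{t.ui} bounds
$\rho^0_\cP\circ\phi_\cP$ in $L^2$. The convergence therefore holds in $L^1$,
and the theorem follows.
\end{proof}

\section{Pinned Paths}

Let $M$ be compact, with $\kappa$ and $\delta$ as in Section~\ref{s.second}. On
short paths we compare Gaussian factors with heat kernels, in the spirit of
\cite{BP,Lu1}. The other paths need a separate argument because of conjugate
points.

\subsection{Heat Kernel Estimates}

We use two classical facts; see \cite{Hs}, \cite[Theorem 1.1]{Lu1} and, for the
coefficients, \cite{BGV}. For $t\le1$,
$p_t(x,x')\le Ct^{-d/2}e^{-\dist(x,x')^2/(Ct)}$. Further, uniformly for $t\le1$
and $x'=\exp_xv$ with $|v|\le\delta$,
\[
p_t(x,x')=(2\pi t)^{-d/2}e^{-|v|^2/2t}
\big(j(v)^{-1/2}+t\Phi(x,x')+O(t^2)\big).
\]
Here $j$ is the Jacobian of $\exp_x$, the function $\Phi$ is smooth, and
$\Phi(x,x)=\Scal(x)/12$.

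Write $x_i=\sigma(s_i)$, $\pi_i=p_{\Delta_i}(x_{i-1},x_i)$ and
$\gamma_i=(2\pi\Delta_i)^{-d/2}e^{-\ell_i^2/2\Delta_i}$. If $\ell_i\le\delta$,
the expansion and \eqref{e.j} give
\begin{equation}\label{e.ratio}
\log(\gamma_i/\pi_i)
=\tfrac1{12}\big(\tr a_i-\Delta_i\Scal(x_{i-1})\big)+O(q_i^{3/2}).
\end{equation}
The logarithms of $\gamma_i/\pi_i$, $j_i$ and $c_i$ are all
$O(\Delta_i+\ell_i^2)$, and $\Delta_i+\ell_i^2\le2\min(1,q_i)$. So, for
$\ell_i\le\delta$,
\begin{equation}\label{e.poly}
\gamma_i/\pi_i,\quad j_i^{-1},\quad w_i\ \le\ (1+q_i)^C .
\end{equation}

\begin{lem}\label{l.mom}
Define $q_i$ using $\ell_i=\dist(x_{i-1},x_i)$. Fix $k\in\mathbb N$ and
$c\in(0,1]$, and let $|\cP|\le c/4$. If $s_{i_1}-s_{i_0}\ge c$, then uniformly
in $x_{i_0}$ and $x_{i_1}$,
\[
\int\prod_{i_0<i\le i_1}(1+q_i)^k\pi_i\ dx_{i_0+1}\cdots dx_{i_1-1}\le C .
\]
Moreover $\int q_i^k\,d\nu_y\le C\Delta_i^k$.
\end{lem}

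\begin{proof}
The Gaussian upper bound gives $\int q_i^k\pi_i\,dx_i\le C\Delta_i^k$, and
hence $\int(1+q_i)^{2k}\pi_i\,dx_i\le1+C\Delta_i$. The same holds for
integration in $x_{i-1}$.

Cut $[s_{i_0},s_{i_1}]$ at a partition point into two pieces of length at least
$c/4$. Write $\prod(1+q_i)^k=XX'\le X^2+X'^2$ accordingly. In the term $X^2$,
the heat kernels of the second piece combine into one bounded heat kernel. The
remaining variables can then be integrated from right to left, giving at most
$C\prod(1+C\Delta_i)$. The term $X'^2$ is symmetric. The last claim follows in
the same way, since one of $[0,s_{i-1}]$ and $[s_i,1]$ has length at least
$\frac14$.
\end{proof}

\subsection{Paths with a Long Segment}

\begin{lem}\label{l.exp}
Let $n_0=2d+2$. For $x\in M$, $r\ge1$ and continuous $\varphi\ge0$,
\[
\int_{|v|\le r}\varphi(\exp_xv)\,dv\le e^{Cr}\|\varphi\|_{L^{n_0}(M)} .
\]
\end{lem}

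\begin{proof}
Let $\lambda(v)\in[0,1]$ be the least singular value of $d(\exp_x)_v$. We first
show that
\begin{equation}\label{e.sub}
\big|\{|v|\le r:\lambda(v)\le\eta\}\big|\le e^{Cr}\eta .
\end{equation}
Along the geodesic with unit initial vector $e$, let $Z$ be the Jacobi matrix
with $Z(0)=0$ and $Z'(0)=I$. Suppose $t\le r$ and $\lambda(te)\le\eta$. Then
$|Z(t)w|\le r\eta$ for some unit vector $w$, while Gronwall's lemma gives
$|Z(t)w|+|Z'(t)w|\ge e^{-C_1r}$. Put $\eta'=2re^{C_1r}\eta$. We may assume
$\eta'\le\min(\frac12,(2\kappa)^{-1/2})$, since otherwise \eqref{e.sub} is
trivial. Then $|Z(t)w|\le\eta'|Z'(t)w|$.

If $Z(t)$ is invertible, the symmetric matrix $Y=Z'Z^{-1}$ thus satisfies
$|\langle Y(t)w',w'\rangle|\ge1/\eta'$ for some unit vector $w'$. By the
Riccati equation, $\theta=\langle Yw',w'\rangle$ obeys
$\theta'\le\kappa-\theta^2\le-\theta^2/2$ as long as $|\theta|\ge1/\eta'$. So
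$Y$ blows up within time $2\eta'$, forwards or backwards. In every case $t$ is
within $2\eta'$ of a zero of $\det Z$. By the Morse index theorem and
$S\le\kappa$, there are at most $Cr$ such zeros in $[0,r+1]$. Polar coordinates
now give \eqref{e.sub}.

The first two derivatives of $\exp_x$ are bounded by $e^{Cr}$ on
$\{|v|\le r+1\}$. Indeed, $\exp_x$ is obtained there by running the geodesic
flow on the compact unit ball bundle for time $r+1$. By Taylor's formula, two
distinct points of $A_\eta=\{|v|\le r:\eta<\lambda(v)\le2\eta\}$ with the same
image are therefore at least $e^{-Cr}\eta$ apart. So on $A_\eta$ the map
$\exp_x$ has multiplicity at most $e^{Cr}\eta^{-d}$, and its Jacobian has
modulus at least $\eta^d$. H\"older's inequality, \eqref{e.sub} and the area
formula give
\[
\int_{A_\eta}\varphi(\exp_xv)\,dv
\le e^{Cr}\eta^{1-1/n_0}\eta^{-2d/n_0}\|\varphi\|_{L^{n_0}}
=e^{Cr}\eta^{1/n_0}\|\varphi\|_{L^{n_0}} .
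\]
Sum over $\eta=2^{-k}$, $k\ge1$.
\end{proof}

\begin{prop}\label{p.long}
Let $\Lambda\subset H_\cP(M)$ be the open set of paths which are not short. If
$|\cP|$ is small, then $\nu_{\cP,y}(\Lambda)\le C|\cP|$ for every $y\in M$.
\end{prop}

\begin{proof}
Integrals of compactly supported continuous functions over the fibres of a
submersion depend continuously on the fibre. Hence
$y\mapsto\nu_{\cP,y}(\Lambda)$ is lower semicontinuous, and it suffices to
prove the bound for almost every $y$. Since $|X(1)|^2\le G^1(X,X)$, the end
point map has normal Jacobian at most $1$. For continuous $\varphi\ge0$, the
coarea formula, Theorem~\ref{t.AD} and Proposition~\ref{p.bound} give
\begin{equation}\label{e.expand}
\int_M\varphi(y)\nu_{\cP,y}(\Lambda)\,dy
\le\int_\Lambda\varphi(\sigma(1))\,d\nu_\cP
\le\sum_{\emptyset\ne A\subset\{1,\dots,n\}}(T_1^A\cdots T_n^A\varphi)(o).
\end{equation}
Here $T_i^A\varphi(x)=\int w_i\gamma_i\,\varphi(\exp_xv)\,dv$, with
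$\ell_i=|v|$. The integral is over $|v|>\delta$ if $i\in A$, and over
$|v|\le\delta$ if $i\notin A$.

These operators preserve continuity. They are symmetric, by Liouville's theorem
and reversal of geodesics, and $T_i^A1$ is a constant. So the norm of $T_i^A$
on every $L^p(M)$ is $T_i^A1\le e^{C\Delta_i}$.

If $i\in A$, sum Lemma~\ref{l.exp} over the shells $r-1<|v|\le r$. This shows
that $T_i^A:L^{n_0}\to L^\infty$ has norm at most
$C\Delta_i^{-C}e^{-\delta^2/4\Delta_i}\le C\Delta_i^2$. In particular
$T_i^A1\le C\Delta_i^2$. By symmetry and the Riesz--Thorin theorem,
$T_i^A:L^{n_0/k}\to L^{n_0/(k-1)}$ has norm at most $C\Delta_i^2$ for
$k=1,\dots,n_0$. We claim that
\begin{equation}\label{e.ultra}
\|T_1^A\cdots T_n^A\|_{L^1\to L^\infty}\le C\prod_{i\in A}(C\Delta_i^2).
\end{equation}
If $|A|\ge n_0$, use $n_0$ of the factors with $i\in A$ to pass from $L^1$ to
$L^\infty$. If $|A|<n_0$ and $|\cP|\le1/(8n_0)$, there is a run of consecutive
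indices outside $A$ whose intervals have total length at least $1/(2n_0)$. Each
of its factors has kernel at most $(1+q_i)^C\pi_i$, by \eqref{e.poly}. By
Lemma~\ref{l.mom}, their product is bounded from $L^1$ to $L^\infty$. In both
cases we estimate the other factors by their norms on $L^p$, which proves
\eqref{e.ultra}.

The right side of \eqref{e.expand} is thus at most
$C\big(\prod_i(1+C\Delta_i^2)-1\big)\|\varphi\|_{L^1}\le C|\cP|\,\|\varphi\|_{L^1}$.
\end{proof}

\subsection{Convergence on Short Paths}

For $\sigma\in W(M)$ let $\sigma_\cP$ join the points $\sigma(s_i)$ by minimal
geodesics. We use the classical construction of stochastic parallel translation
\cite{It,Em}: under $\nu$, the parallel frame along $\sigma_\cP$ converges to
$\tilde u$ uniformly in probability as $|\cP|\to0$.

\begin{proof}[Proof of Theorem~\ref{t.pin}]
By Proposition~\ref{p.long} we need only consider short paths. These are
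parametrized by $(x_1,\dots,x_{n-1})$. Let $\Pi$ be the projection onto
$\{k(1)=0\}$. When $h(0)=h(1)=0$, the form
$\sum|h(s_i)-h(s_{i-1})|^2/\Delta_i$ has determinant
$(\sum\Delta_i/\prod\Delta_i)^d=\prod\Delta_i^{-d}$. As in
Lemma~\ref{l.second}, it follows that
\[
\int_{\Lambda^c}f\,d\nu_{\cP,y}=\int f(\sigma_\cP)\Theta_\cP\,d\nu_y,\qquad
\Theta_\cP=1_{\{\sigma_\cP\text{ short}\}}\,
e^{\frac12D_\Pi(L^*L)}\prod_i\frac{\gamma_i}{\pi_i}.
\]
Here $L$, $a_i$, $q_i$ and $m_\cP$ are those of $\sigma_\cP$. We have
\[
e^{\frac12D_\Pi(L^*L)}\le e^{\frac12D_I(L^*L)}
=\rho_\cP\Big/\prod_ij_i\le\prod_iw_i/j_i .
\]
So $\Theta_\cP\le\prod(1+q_i)^C$ by \eqref{e.poly}, and Lemma~\ref{l.mom}
bounds $\Theta_\cP$ in $L^2(\nu_y)$. The same lemma shows that $\cE\to0$ in
$\nu_y$-measure. Also $\sigma_\cP\to\sigma$ uniformly, and $\sigma_\cP$ is
eventually short. In view of \eqref{e.ratio}, Proposition~\ref{p.key} and
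Lemma~\ref{l.det}, it remains to prove that
\begin{equation}\label{e.last}
\sum_i\tr a_i\to-\int_0^1\Scal(\sigma(s))\,ds,\qquad
\|m_\cP-m_\infty\|_*\to0
\end{equation}
in $\nu_y$-measure.

First work under $\nu$, with $\sigma=\tilde\phi$. Apply It\^o's formula to a
smooth extension of $\exp_{x_{i-1}}^{-1}$. On $\{\ell_i\le\delta\}$ it gives
\[
\tilde u(s_{i-1})^{-1}\exp_{x_{i-1}}^{-1}x_i=\Delta_ib+\eta_i,\qquad
\|\eta_i\|_p\le C\Delta_i .
\]
Thus $a_i=O_i\,a(\tilde u(s_{i-1}),\Delta_ib+\eta_i)\,O_i^{-1}$, where the
orthogonal matrices $O_i$ compare the two frames and $\max_i\|O_i-I\|\to0$ in
measure. Hence $\sum\|a_i-\tilde a_i\|$ and
$\sum\|a_i^2-\tilde a_i^2\|/\Delta_i$ tend to $0$ in measure. By
Lemma~\ref{l.lln}, the quantities \eqref{e.sums} formed with the present $a_i$
tend to $0$ in $\nu$-measure.

Fix $t<1$. On events determined by $\sigma|_{[0,t]}$, the measure $\nu_y$ has
the bounded density $p_{1-t}(\sigma(t),y)$ with respect to $\nu$. So the maxima
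in \eqref{e.sums}, restricted to $s_k\le t$, tend to $0$ in $\nu_y$-measure.
The remaining terms contribute at most $C\sum_{s_i>t}q_i$. By
Lemma~\ref{l.mom}, this has $\nu_y$-integral at most $C(1-t+|\cP|)$. Letting
$t\to1$ proves \eqref{e.last}.
\end{proof}

\section{Further Questions}

The following points are not settled here.
\begin{enumerate}
\item The exponent in \eqref{e.growth} is optimal. What is the best constant
$\varepsilon_d$?
\item Does Theorem~\ref{t.pin} hold on non-compact manifolds satisfying
\eqref{e.growth}?
\item Which limits can $\nu^0_\cP$ have along partitions that are not equally
spaced?
\end{enumerate}

\appendix

\section{Trace Class Operators}\label{s.app}

\begin{lem}\label{l.det}
\begin{enumerate}
\item If $U,V\ge0$ are trace class, then
$|D_\Pi(U)-D_\Pi(V)|\le\|U-V\|_{\rm tr}$.
\item If $m$ and $m'$ take values in the non-negative matrices, then
\[
|D_\Pi(U_m)-D_\Pi(U_{m'})|\le C(1+\|m\|_*+\|m'\|_*)\|m-m'\|_* .
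\]
\item $D_\Pi(U_{m_\infty})$ equals $\log\det(I+\frac1{12}K_\sigma)$ if $\Pi=I$,
and $\log\det(I+\frac1{12}K^0_\sigma)$ for the other choice of $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $W=\Pi(U-V)\Pi$ and $V_t=\Pi V\Pi+tW\ge0$. Then
\[
D_\Pi(U)-D_\Pi(V)=\int_0^1\tr\big((I+V_t)^{-1}W\big)dt
=\tr W-\int_0^1\tr\big(V_t(I+V_t)^{-1}W\big)dt .
\]
The first expression proves (1). The second is bounded by
$|\tr W|+\max_t\|V_t\|_{HS}\|W\|_{HS}$. Identify $H$ with $L^2$ by
$k\mapsto k'$. Then $U_m$ has kernel $m((s\vee t,1])$ and trace
$\int_0^1\tr m((t,1])\,dt$. So $\|U_m\|_{HS}+|\tr U_m|\le C\|m\|_*$, also for
signed $m$. Since $I-\Pi$ has rank at most $d$, compression by $\Pi$ changes
the trace by at most $d\|U_m\|_{HS}$. This proves (2).

The inclusion $\iota:H\to L^2$ is Hilbert--Schmidt, and
$U_{m_\infty}=\frac1{12}\iota^*\Gamma(\tilde u)\iota$. The operator
$\iota\Pi\iota^*$ has kernel $s\wedge t$ or $s\wedge t-st$, according to the
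choice of $\Pi$. Thus $\iota\Pi\iota^*\Gamma(\tilde u)$ is trace class and
equals $K_\sigma$ or $K^0_\sigma$. Now (3) follows from
$\det(I+AB)=\det(I+BA)$.
\end{proof}

\section{Matrix Inequalities}

\begin{lem}\label{l.matrix}
\begin{enumerate}
\item If $\begin{pmatrix}A&B\\B^T&D\end{pmatrix}$ is positive definite, its
determinant is at most $\det A\det D$.
\item If $Q>0$, if $F\ge0$ has rank at most $d$, and if $\lambda\ge1$, then
$\det(Q+\lambda F)\le\lambda^d\det(Q+F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Fischer's inequality. It holds because the determinant equals
$\det A\det(D-B^TA^{-1}B)$. For (2), the matrix $Q^{-1/2}FQ^{-1/2}$ has at most
$d$ non-zero eigenvalues $t$, and each satisfies
$1+\lambda t\le\lambda(1+t)$.
\end{proof}

\end{document}
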